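\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{informal}{Theorems \ref{thm:single} and \ref{thm:quadratic} (Informal)}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbb{I}[#1]}
\newcommand{\ppad}{\ensuremath{\mathsf{PPAD}}}
\newcommand{\pls}{\ensuremath{\mathsf{PLS}}}
\newcommand{\eol}{\textsc{End-of-Line}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Reg}{\mathrm{Regret}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\sel}{\operatorname{sel}}
\newcommand{\cmp}{\operatorname{cmp}}

\title{Impossibility of Efficient $\Phi$-Equilibria in Concave Games}
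\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two-player concave games in which each player must have low regret against a restricted set $\Phi$ of deviations. We show that computing an $\varepsilon$-$\Phi$-equilibrium, with $\varepsilon$ given in binary, is \ppad-complete when $\Phi$ is the set of quadratic maps. Affine deviations can be handled in polynomial time, so degree two is the exact threshold. For deviation sets of polynomial dimension, the strongest earlier evidence of hardness was a reduction from contraction maps, a problem in $\ppad\cap\pls$.

The proof is a deterministic regret lower bound. We construct a game and a single quadratic deviation for which the players' total regret is positive at every profile that does not reveal a solution of a given \eol{} instance, and nearly nonnegative at every other profile. Each equilibrium must then put almost all of its mass on revealing profiles. The hardness therefore holds for every support size, and even for algorithms that only draw one sample from an equilibrium.
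\end{abstract}

\section{Introduction}

Correlated equilibrium is the standard tractable alternative to Nash equilibrium. When each player has polynomially many actions, it can be computed exactly, even in many succinct games~\citep{PR08}. Players who set prices, split a budget or route a divisible flow instead choose from a convex set, and a correlated equilibrium must then withstand every map from recommendations to actions. The usual remedy is to admit only the maps in a set $\Phi$, which gives the notion of a $\Phi$-equilibrium~\citep{GJ03,SL07,GGM08}.

This remedy has been very successful. For affine deviations, an $\varepsilon$-$\Phi$-equilibrium of a concave game can be found in time polynomial in the dimension and $\log(1/\varepsilon)$~\citep{FP24,DFFPS25}. For multilinear utilities, the same holds for every $\Phi$ of polynomial dimension, such as the polynomial maps of a fixed degree~\citep{ZAT25}. This was recently extended to a constant number of players whose utilities are quadratic in their own strategies~\citep{ADF26a}.

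The case of nonlinear deviations and general concave utilities has remained open. Anagnostides et al.~\citep{ADF26a} give an algorithm with running time polynomial in $1/\varepsilon$. They also show that a dependence on $\log(1/\varepsilon)$ would yield an efficient algorithm for fixed points of contractions. That problem lies in $\ppad\cap\pls$~\citep{DP11}, so it is not \ppad-hard unless $\ppad\subseteq\pls$. Their reduction also uses the contraction itself as the deviation, and thus does not address low-degree maps. This leaves the following question:
\begin{quote}
\textit{In a concave game, is it easier to withstand a few simple nonlinear deviations than to find a Nash equilibrium?}
\end{quote}

\subsection{Our Contributions}

\paragraph{Activity implies regret.}
We first prove a lower bound on regret that holds at each strategy profile separately (Theorem~\ref{thm:regret}). A strategy encodes a sparse distribution over the vertices of an \eol{} instance. The deviation moves the strategy at a speed that we call its \emph{activity}. Up to negligible errors, the sum of the two regrets is at least a fixed multiple of the product of the two activities.

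The reason is a counting argument. A player who stays active can avoid regret only by visiting all vertices equally often. The two players would then count the edges of the instance in two ways, by heads and by tails, and the known source makes the counts differ.

\paragraph{Computational impossibility of $\Phi$-equilibria.}
We then arrange that activity drops only at strategies from which a solution can be read off. This answers the question in the negative.

\begin{informal}
Computing an $\varepsilon$-$\Phi$-equilibrium of a two-player concave game is \ppad-complete when $\Phi$ is the set of quadratic maps. It remains hard when $\Phi$ consists of one explicitly given quadratic map, and when the algorithm only has to sample from an equilibrium.
\end{informal}

With one deviation, an equilibrium is a distribution that satisfies just two linear inequalities. The result also marks the boundary of the algorithms above. The problem becomes easy if the deviations are affine, if the utilities are quadratic, or if $\varepsilon$ is inverse polynomial. We further show that the algorithm for quadratic utilities cannot be extended to many players, as long as it must list the support of its output (Proposition~\ref{prop:many}).

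\subsection{Related Work}

\paragraph{Hardness from regret lower bounds.}
The idea of extracting a hard solution from low-regret play appears in Yang, Kumar and Kroer~\citep{YKK26}, who rule out joint no-regret for pacing bidders. They bound regret from below, deterministically, by the variance of a bidder's multipliers. They obtain the required curvature from a small regularizer, and they extract a \ppad-hard equilibrium from play that barely moves. Our proof has analogous steps, with activity in the role of variance. Their inequality comes from the duality of a budget constraint. Our setting has no such constraint, and the counting argument takes its place.

\paragraph{Complexity of correlated equilibria.}
When all deviations are allowed, constant accuracy is achievable in polynomial time~\citep{DDFG24,PR24}. Anagnostides et al.~\citep{ADF26b} prove \ppad-hardness in concave and polytope games when a bound on the support size is fixed in advance. Cheval et al.~\citep{CHPS26} prove it in extensive-form games under specific quadratic support bounds. These reductions need rich deviations, since their games admit efficient algorithms for every $\Phi$ of polynomial dimension. We borrow from~\citep{ADF26b} the idea of running copies of a map at widely separated step sizes. Our theorems do not subsume these results, which cover more restricted utilities and, in~\citep{ADF26b}, inverse-polynomial accuracy.

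\paragraph{Regret and fixed points.}
Hazan and Kale~\citep{HK07} show that minimizing $\Phi$-regret with pure actions is equivalent to computing fixed points. Mixing over actions circumvents this barrier for linear losses, where fixed points in expectation suffice~\citep{ZAFS24,ZAT25}. Our result shows that for convex losses the barrier returns at high accuracy, even for offline algorithms.

\paragraph{Borrowed techniques.}
Our counting identity is the classical algebraic refutation of \eol{}~\citep{BCEIP98,GHJ24}. Our rounding step is a computational form of the no-retraction theorem, related in spirit to the hardness of approximate Sperner problems~\citep{GRRS24}. The smoothing lemma adapts the shifted-grid and median arguments of~\citep{DGP09,FGHS23}, together with majority amplification~\citep{vN56}. Enforcing the gates of a circuit by geometrically decreasing penalties is standard in local search~\citep{SY91}.

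\section{Preliminaries}
\label{sec:prelim}

\paragraph{Concave games.}
Two players choose $x,y\in[0,1]^m$. We work with losses $\ell_1,\ell_2$, the negatives of the utilities. The game is \emph{concave} if $\ell_1$ is convex in $x$ and $\ell_2$ is convex in $y$. A \emph{deviation} is a map $\phi:[0,1]^m\to[0,1]^m$, and the regrets against it are
\[
\Reg_1^\phi(x,y)=\ell_1(x,y)-\ell_1(\phi(x),y),\qquad
\Reg_2^\phi(x,y)=\ell_2(x,y)-\ell_2(x,\phi(y)).
\]

\begin{definition}[$\Phi$-equilibrium]
A distribution $\mu$ over profiles is an $\varepsilon$-$\Phi$-equilibrium if $\E_\mu[\Reg_i^\phi]\le\varepsilon$ for each player $i$ and each $\phi\in\Phi$.
\end{definition}

We write $\Phi_k$ for the set of deviations whose coordinates are polynomials of degree at most $k$.

\paragraph{Computational model.}
A function on a cube is \emph{efficient} if it comes with two things: a Lipschitz constant for $\|\cdot\|_\infty$, written in binary, and a polynomial-time algorithm that evaluates it at rational points to any accuracy given in binary. An instance consists of efficient losses with values in $[0,1]$ and a rational $\varepsilon>0$. Concavity is a promise, which our reductions always keep.

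To \emph{compute} an equilibrium is to list rational profiles and their probabilities. To \emph{sample} one is to output a random rational profile whose law is within total variation distance $1/3$ of some equilibrium.

\paragraph{Hard problems.}
Let $V=\{0,1\}^n$ and $N=2^n$, with $n\ge2$, and write $0$ for the all-zero string. An instance of the \ppad-complete problem \eol{}~\citep{Pap94,DGP09} consists of circuits $S,P:V\to V$ with $P(0)=0\ne S(0)$. The task is to find an element of
\[
\Sol=\{v: P(S(v))\ne v\}\cup\{v\ne0: S(P(v))\ne v\}.
\]
We fix one instance throughout, and $\poly$ denotes a polynomial in its size. We also use the hardness of fixed points in the plane.

\begin{fact}[\citep{Meh14,DFS20}]
\label{fact:planar}
From an \eol{} instance one can compute in polynomial time a rational $\zeta>0$ and a circuit for a map $f:[0,1]^2\to[0,1]^2$, with the following properties. The circuit uses only rational constants, addition, $\max$, $\min$, and multiplication by constants. Every rational $\gamma\in[0,1]^2$ with $\|f(\gamma)-\gamma\|_\infty\le\zeta$ can be converted in polynomial time into an element of $\Sol$.
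\end{fact}

\paragraph{Selection circuits.}
A \emph{selection circuit} has inputs in $[0,1]$ and a sequence of gates
\[
\sel(\tau,\alpha,\beta)=(1-\tau)\alpha+\tau\beta .
\]
Each argument is an input, an earlier gate, or a rational constant in $[0,1]$. Such circuits are smooth, and they approximate all efficient functions.

\begin{lemma}
\label{lem:smooth}
\begin{enumerate}
\item[(a)] A selection circuit with $G$ gates computes a polynomial with values in $[0,1]$ on the cube. There, its first and second derivatives in a direction $u$ are at most $2^G\|u\|_\infty$ and $2\cdot4^G\|u\|_\infty^2$ in absolute value.
\item[(b)] Given an efficient $F:[0,1]^k\to[0,1]$ and $\xi>0$ in binary, one can construct in polynomial time a selection circuit $\Gamma$ with $|\Gamma-F|\le\xi$ on the whole cube.
\end{enumerate}
\end{lemma}

\section{A General Regret Lower Bound}
\label{sec:regret}

Let $\Sigma=\{*\}\cup([n]\times\{0,1\})$ be a set of $M=2n+1$ \emph{slots}, and put $d=nM$. A \emph{state} is a point $z=(z_1,\dots,z_n)$ of $Z=([0,1]^\Sigma)^n$. We call $z_j$ its $j$-th \emph{block}. The proofs for this section and the previous one are in Appendix~\ref{app:A}.

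\paragraph{From states to distributions.}
A \emph{coin map} is an efficient map $c:[0,1]^\Sigma\to[0,1]^\Sigma$ that is exactly computable at rational points and satisfies
\begin{equation}
\label{eq:boundary}
c_s(z_j)=0\ \text{ if } z_{j,s}\le\tfrac14,\qquad c_s(z_j)=1\ \text{ if } z_{j,s}\ge\tfrac34 .
\end{equation}
A coin map turns a state $z$ into a random walk on the slots that emits $n$ bits. The walk starts at $*$. Suppose that it is in slot $s$ at the start of stage $j$, and let $\gamma=c_s(z_j)$. It then does one of four things:
\begin{center}
\begin{tabular}{l|cccc}
probability & $(1-2\gamma)_+$ & $(2\gamma-1)_+$ & $\min\{\gamma,1-\gamma\}$ & $\min\{\gamma,1-\gamma\}$\\ \hline
emitted bit & $0$ & $1$ & $0$ & $1$\\
next slot & $s$ & $s$ & $(j,0)$ & $(j,1)$
\end{tabular}
\end{center}
In total, it emits $1$ with probability $\gamma$. For $v\in V$, let $W_j(s,v;z)$ be the probability that after $j$ stages the walk is in slot $s$ and has emitted $v_1\cdots v_j$. This depends only on the first $j$ blocks. Let $w_z$ be the law of the whole emitted string. We call $z$ \emph{sparse} if each vector $c(z_j)$ has at most one coordinate outside $\{0,1\}$.

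\begin{lemma}
\label{lem:walk}
Let $\kappa_{j,v}=(2v_j-1)2^{j-n}$.
\begin{enumerate}
\item[(a)] For all $z\in Z$ and $v\in V$,
\[
\sum_{j=1}^n\sum_{s\in\Sigma}\kappa_{j,v}\,W_{j-1}(s,v;z)\Bigl(c_s(z_j)-\frac12\Bigr)=w_z(v)-\frac1N .
\]
\item[(b)] If $z$ is sparse, then $w_z$ is supported on at most $M$ strings. For rational $z$, these strings and their probabilities can be listed in polynomial time.
\item[(c)] The functions $W_j(s,v;\cdot)$ are efficient, uniformly in $j,s,v$. The map $z\mapsto w_z$ is $2^{\poly}$-Lipschitz into $\ell_1$.
\end{enumerate}
\end{lemma}

\begin{definition}[Activity]
\label{def:activity}
An \emph{activity} for $c$ is an efficient function $a:Z\to[0,1]$, exactly computable at rational points, such that $a(z)>0$ implies that $z$ is sparse and $w_z(\Sol)\le1/(4N^2)$.
\end{definition}

Fix a coin map and an activity for the rest of this section. They define the \emph{drift}
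\[
D_{j,s}(z)=\frac{a(z)}2\Bigl(\frac12-c_s(z_j)\Bigr).
\]
Since $|D_{j,s}|\le1/4$, condition~\eqref{eq:boundary} gives $z+D(z)\in Z$.

\paragraph{Counting edges in two ways.}
For distributions $p,q$ on $V$, define
\[
B(p,q)=\sum_{v\ne0}p(v)\Bigl(q(P(v))-\frac1N\Bigr)-\sum_{u}q(u)\Bigl(p(S(u))-\frac1N\Bigr)-\frac1N\Bigl(p(0)-\frac1N\Bigr).
\]
Each bracket measures how far one distribution is from uniform at one vertex, so $B$ vanishes when both are uniform. Away from the solutions, however, $B$ is positive.

\begin{lemma}
\label{lem:count}
For all distributions $p,q$ on $V$, we have $B(p,q)\ge N^{-2}-p(\Sol)-q(\Sol)$.
\end{lemma}

\paragraph{Convex potentials.}
We next realize each bracket as the decrease of a convex function along the drift. Lemma~\ref{lem:walk}(a) suggests a function that is linear in each block, with coefficients that depend on the earlier blocks. Such a function is not convex. If the earlier blocks move much more slowly, however, a small regularizer repairs this at negligible cost.

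Set $\xi=1/(200\,dN^3)$. Let $\Gamma_{j,s,v}$ be the circuit that Lemma~\ref{lem:smooth}(b) constructs for $W_{j-1}(s,v;\cdot)$ with accuracy $\xi$. Its inputs are the blocks $z_{<j}$. Let $G=\poly$ bound the number of gates in each of these circuits. For a parameter $\eta\in(0,1]$, define
\[
L=2\cdot4^G,\qquad \lambda=\Bigl(\frac{\xi}{2dL}\Bigr)^2,\qquad \eta_j=\eta\,\lambda^{n-j}.
\]
The potentials and the regularizer are
\[
\Psi_v(z)=\sum_{j,s}\frac{\kappa_{j,v}}{\eta_j}\,\Gamma_{j,s,v}(z_{<j})\,z_{j,s},
\qquad
R(z)=\xi\sum_j\frac{\|z_j\|_2^2}{\eta_j}.
\]
We call $z'\in Z$ a \emph{step} from $z$ with \emph{velocity} $t$ if $\|t\|_\infty\le1$ and $z'_{j,s}=z_{j,s}+\eta_jt_{j,s}$ for all $j,s$.

\begin{lemma}
\label{lem:potential}
For every $v\in V$, the functions $R+\Psi_v$ and $R-\Psi_v$ are convex on $Z$. If $z'$ is a step from $z$ with velocity $t$, then $|R(z)-R(z')|\le2d\xi$ and
\[
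\Bigl|\Psi_v(z)-\Psi_v(z')-\frac{a(z)}2\Bigl(w_z(v)-\frac1N\Bigr)\Bigr|\le d\bigl(2\xi+\|t-D(z)\|_\infty\bigr).
\]
\end{lemma}

\paragraph{The main regret decomposition.}
Both players choose a state, and each player's distribution determines which potentials the other one faces:
\begin{equation}
\label{eq:losses}
\begin{aligned}
\ell_1(x,y)&=2R(x)-a(y)\Bigl[\sum_u w_y(u)\Psi_{S(u)}(x)+\frac1N\Psi_0(x)\Bigr],\\
\ell_2(x,y)&=2R(y)+a(x)\sum_{v\ne0}w_x(v)\Psi_{P(v)}(y).
\end{aligned}
\end{equation}

\begin{theorem}
\label{thm:regret}
The game~\eqref{eq:losses} is concave, and its losses are efficient when $\log(1/\eta)=\poly$. If $x'$ and $y'$ are steps from $x$ and $y$ with velocities $t$ and $t'$, then
\begin{multline*}
\bigl[\ell_1(x,y)-\ell_1(x',y)\bigr]+\bigl[\ell_2(x,y)-\ell_2(x,y')\bigr]\\
\ge\underbrace{\frac{a(x)a(y)}{4N^2}}_{\textnormal{activity}}
-\underbrace{2d\bigl(\|t-D(x)\|_\infty+\|t'-D(y)\|_\infty\bigr)}_{\textnormal{tracking error}}
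-\underbrace{16d\xi}_{\textnormal{smoothing and regularization}}.
\end{multline*}
\end{theorem}

The bound holds at every profile, so no correlation between the players can get around it. If a deviation follows the drift, then low regret against it forces low activity.

\section{Impossibility for a Single Deviation}
\label{sec:single}

We first allow the deviation to be any efficient map. The proofs for this section are in Appendix~\ref{app:B}.

\begin{theorem}
\label{thm:single}
From an \eol{} instance one can construct in polynomial time a two-player concave game, an efficient deviation $\phi$, and $\varepsilon=2^{-\poly}$. There is a set of \emph{revealing} profiles such that:
\begin{enumerate}
\item[(a)] an element of $\Sol$ can be computed in polynomial time from any rational revealing profile;
\item[(b)] every $\varepsilon$-$\{\phi\}$-equilibrium gives the revealing profiles probability at least $1-2^{-n}$.
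\end{enumerate}
\end{theorem}

\paragraph{Rounding all coins but one.}
We need a coin map whose states are sparse. No continuous map satisfying~\eqref{eq:boundary} achieves this everywhere, since by Brouwer's theorem it must take the value $(1/2,\dots,1/2)$. We can, however, make the exceptions hard to find.

Let $f$ and $\zeta$ be as in Fact~\ref{fact:planar}, write $\clip(t)=\min\{1,\max\{0,t\}\}$, and define $\rho:[0,1]^2\to[0,1]^2$ by
\[
\rho_i(\gamma)=\clip\Bigl(\gamma_i+\frac2\zeta\bigl(\gamma_i-f_i(\gamma)\bigr)\Bigr),\qquad i=1,2.
\]
Given a block $z_j$, start from the vector with entries $\clip(2z_{j,s}-1/2)$. Go through all pairs of distinct slots in a fixed order, and replace the two entries of each pair by their image under $\rho$. Let $c(z_j)$ be the final vector.

\paragraph{Low activity reveals a solution.}
Let $\delta(z)$ be the least value of $\|f(\gamma)-\gamma\|_\infty$ over the points $\gamma$ to which $\rho$ is applied, in all $n$ blocks. Define
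\[
a(z)=\clip\Bigl(\frac{2\delta(z)}\zeta-1\Bigr)\cdot\clip\bigl(1-4N^2w_z(\Sol)\bigr).
\]

\begin{lemma}
\label{lem:extract}
The map $c$ is a coin map, and $a$ is an activity for it. From any rational $z$ with $a(z)<1$, one can compute an element of $\Sol$ in polynomial time.
\end{lemma}

We call a state revealing if $a(z)<1$, and a profile revealing if one of its two states is. Theorem~\ref{thm:single} follows by applying Theorem~\ref{thm:regret} to the step with velocity $D(z)$.

\paragraph{Many players with linear losses.}
The regularizer is needed only because one player controls all the blocks. If every block has its own player, we can drop it. The following statement, unlike Theorem~\ref{thm:single}, concerns listed distributions only.

\begin{proposition}
\label{prop:many}
When the number of players is part of the input, computing an $\varepsilon$-$\{\phi\}$-equilibrium for an efficient $\phi$ is \ppad-hard, even if each player's loss is affine in that player's own strategy.
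\end{proposition}

\section{Impossibility for Quadratic Deviations}
\label{sec:quadratic}

We now reduce the deviation to degree two. The proofs for this section are in Appendix~\ref{app:C}.

\begin{theorem}
\label{thm:quadratic}
Theorem~\ref{thm:single} holds with an explicitly given $\phi\in\Phi_2$, and with losses that are infinitely differentiable in the player's own strategy. Consequently, for every fixed $k\ge2$:
\begin{enumerate}
\item[(a)] computing an $\varepsilon$-$\Phi_k$-equilibrium of a two-player concave game is \ppad-complete;
\item[(b)] no polynomial-time algorithm samples one, unless every problem in \ppad{} has a polynomial-time randomized algorithm.
\end{enumerate}
\end{theorem}

\paragraph{Storing the circuit in the strategy.}
A quadratic map cannot compute the drift, but it can update every gate of a circuit once. By Lemma~\ref{lem:smooth}(b), there is a selection circuit with $J=\poly$ gates and input $z$ in which, for every $j$ and $s$, some gate $o(j,s)$ is within $\xi$ of $z_{j,s}+D_{j,s}(z)$. This circuit does not depend on $\eta$.

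A strategy is now a pair $x=(z,g)\in Z\times[0,1]^J$, where $g$ holds a proposed value for each gate. Let $\tau_r,\alpha_r,\beta_r$ be the arguments of gate $r$, as read from $x$. Each of them is a coordinate of $x$ or a constant. The deviation $\phi(z,g)=(z',g')$ is
\begin{equation}
\label{eq:phi}
z'_{j,s}=(1-\eta_j)z_{j,s}+\eta_j\,g_{o(j,s)},\qquad g'_r=\sel(\tau_r,\alpha_r,\beta_r).
\end{equation}
It has degree at most two and maps the cube to itself.

\paragraph{Wrong gates imply regret.}
The proposed values need not be correct. We measure their error by $e(x)=\|g'-g\|_1$, and we charge for it with the penalty
\[
\Pi(x)=\sum_{r=1}^J10^{J-r}\Bigl(\sqrt{\bigl(g_r-\sel(\tau_r,\alpha_r,\beta_r)\bigr)^2+\eta^2}+\tau_r^2+\alpha_r^2+\beta_r^2\Bigr).
\]

\begin{lemma}
\label{lem:penalty}
The function $\Pi$ is convex. For every $x=(z,g)$, the state $z'$ in~\eqref{eq:phi} is a step from $z$, and its velocity $t$ satisfies
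\[
\|t-D(z)\|_\infty\le\xi+2^Je(x).
\]
Moreover, $\Pi(x)-\Pi(\phi(x))\ge e(x)-10^J\eta$.
\end{lemma}

Adding a large multiple of $\Pi$ to each loss therefore cancels the tracking error in Theorem~\ref{thm:regret}.

\paragraph{Fixed sets.}
A distribution $\mu$ is an \emph{$\varepsilon$-convex expected fixed point} of $\phi$ if $\E_\mu[Q(x)-Q(\phi(x))]\le\varepsilon$ for every convex $1$-Lipschitz function $Q$~\citep{ADF26a}. With finite support, this is equivalent to the notion of a fixed set, which is \ppad-hard under prescribed support bounds~\citep{ADF26b}. At high accuracy no such bound is needed, and the map can be quadratic.

\begin{corollary}
\label{cor:fixedset}
For the map $\phi$ of Theorem~\ref{thm:quadratic} and some $\varepsilon'=2^{-\poly}$, every $\varepsilon'$-convex expected fixed point gives probability at least $1-2^{-n/2}$ to the strategies whose state is revealing.
\end{corollary}

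\appendix

\section{Missing Proofs of Sections~\ref{sec:prelim} and~\ref{sec:regret}}
\label{app:A}

\subsection{Proof of Lemma~\ref{lem:smooth}}

\paragraph{Part (a).}
Each gate is a convex combination of numbers in $[0,1]$. Along a direction $u$ with $\|u\|_\infty\le1$,
\begin{align*}
\sel'&=\tau'(\beta-\alpha)+(1-\tau)\alpha'+\tau\beta',\\
\sel''&=\tau''(\beta-\alpha)+2\tau'(\beta'-\alpha')+(1-\tau)\alpha''+\tau\beta''.
\end{align*}
Suppose the arguments have first derivatives bounded by $A$ and second derivatives bounded by $A'$. Then the gate has the bounds $2A$ and $2A'+4A^2$. By induction, the first $r$ gates have the bounds $2^r$ and $2\cdot4^r$. The first formula also shows that $\sel$ is $2$-Lipschitz in its arguments under $\|\cdot\|_\infty$.

\paragraph{Part (b): comparisons.}
Selection gates compute $1-\alpha=\sel(\alpha,1,0)$, the product $\alpha\beta=\sel(\alpha,0,\beta)$, and convex combinations with constant weights. They therefore simulate Boolean circuits on Boolean inputs. They also compute
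\[
\sigma(\tau)=\sel\bigl(\tau,\tau^2,1-(1-\tau)^2\bigr)=3\tau^2-2\tau^3 .
\]
This function is increasing on $[0,1]$ and satisfies $\sigma(1-\tau)=1-\sigma(\tau)$. For $0\le t\le1/4$, we have $\sigma(1/2+t)\ge1/2+11t/8$ and $\sigma(t)\le3t/4$. Hence, for $\nu\in(0,1/2)$, applying $\sigma$ to $(1+\alpha-\beta)/2$ a total of $O(\log(1/\nu))$ times gives a circuit $\cmp$ with
\[
\cmp(\alpha,\beta)\ge1-\nu\ \text{ if }\alpha-\beta\ge\nu,\qquad
\cmp(\alpha,\beta)\le\nu\ \text{ if }\beta-\alpha\ge\nu .
\]
In particular, $\sel(\cmp(\alpha,\beta),\alpha,\beta)$ is within $\nu$ of $\min\{\alpha,\beta\}$ for all $\alpha,\beta\in[0,1]$. Likewise, $\sel(\cmp(\alpha,\beta),\beta,\alpha)$ is within $\nu$ of $\max\{\alpha,\beta\}$.

\paragraph{Part (b): the construction.}
Let $\Lambda$ be the Lipschitz constant of $F$ and let $K=2k+1$. Take the least $p\ge1$ for which $h=2^{-p}$ satisfies $(2\Lambda+2+K^2)h\le\xi/2$. Since $F$ is efficient, we can build a Boolean circuit that receives $p$ binary digits for each coordinate of a grid point and returns the digits of a number within $2h$ of $F$ at that point. Simulate this circuit, and assemble its output digits into a number by a convex combination. Call the result $\Gamma_0$, let $G_0$ be its number of gates, and set
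\[
\nu=\min\{h/(4K),\,2^{-G_0}\xi/2\}.
\]

For $i=0,\dots,K-1$, form the shifted point $z^{(i)}=(1-h)z+(hi/K)\mathbf 1\in[0,1)^k$. Call $i$ \emph{good} if every coordinate of $z^{(i)}$ is at distance at least $h/(2K)$ from the multiples of $h$. In each coordinate, the $K$ shifts are equally spaced modulo $h$, so at most one of them violates this condition. Thus at least $k+1$ indices are good.

For each $i$ and each coordinate of $z^{(i)}$, compute digits $b_1,\dots,b_p$ in order. The digit $b_r$ is the result of comparing the coordinate with the threshold $2^{-r}+\sum_{r'<r}2^{-r'}b_{r'}$, using $\cmp$.

Suppose that $i$ is good and that the earlier digits are within $\nu$ of the true binary digits. Then the threshold is within $\nu$ of its exact value, which is a multiple of $h$. The coordinate is at least $2\nu$ away from that exact value. So $b_r$ is also within $\nu$ of the true digit.

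Feed these digits into $\Gamma_0$. For good $i$, the true digits describe a grid point within $2h$ of $z$. By part (a), the output is then within $2^{G_0}\nu+2h+2\Lambda h$ of $F(z)$. A majority of the indices is good, so the median of the $K$ outputs obeys the same bound.

Finally, compute the median with a sorting network of at most $K^2$ comparators, using the approximate $\min$ and $\max$ above. Exact comparators are nonexpansive under $\|\cdot\|_\infty$, so this adds an error of at most $K^2\nu\le K^2h$. The total error is at most $\xi$. \qed

\subsection{Proof of Lemma~\ref{lem:walk}}

\paragraph{Part (a).}
Let $\pi_j=\sum_sW_j(s,v;z)$, so that $\pi_0=1$ and $\pi_n=w_z(v)$. At stage $j$, a walk in slot $s$ emits $v_j$ with probability $\frac12+(2v_j-1)(c_s(z_j)-\frac12)$. Therefore
\[
\pi_j-\frac{\pi_{j-1}}2=(2v_j-1)\sum_sW_{j-1}(s,v;z)\Bigl(c_s(z_j)-\frac12\Bigr).
\]
Multiply by $2^{j-n}$ and sum over $j$. The left-hand side telescopes to $\pi_n-2^{-n}\pi_0$.

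\paragraph{Part (b).}
We show by induction on $j$ that, after stage $j$, each slot is reached with at most one emitted string. This is clear for $j=0$.

The slots $(j,0)$ and $(j,1)$ are unreachable before stage $j$. Every other slot can be occupied after stage $j$ only by a walk that stayed there. Such a walk emits a determined bit, because at most one of $(1-2\gamma)_+$ and $(2\gamma-1)_+$ is positive.

A walk enters $(j,b)$ only from a slot whose coin lies outside $\{0,1\}$, and it emits $b$ when it does so. There is at most one such slot, which completes the induction. Keeping one string and one probability for each slot lists $w_z$ in polynomial time.

\paragraph{Part (c).}
For a fixed $v$, the vector $(W_j(s,v;z))_s$ is obtained from the previous one by multiplying by an $M\times M$ matrix that is determined by $c(z_j)$ and $v_j$. It is therefore exactly computable for every rational $z$.

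Changing $\gamma$ to $\gamma'$ changes the four transition probabilities by at most $4|\gamma-\gamma'|$ in total. Replacing the stages one at a time shows that the law of the entire walk is $4n\Lambda_c$-Lipschitz into $\ell_1$, where $\Lambda_c$ is the Lipschitz constant of $c$. Both Lipschitz claims follow. \qed

\subsection{Proof of Lemma~\ref{lem:count}}

The terms of $B$ that are not bilinear in $p$ and $q$ sum to
\[
-\frac{1-p(0)}N+\frac1N-\frac{p(0)}N+\frac1{N^2}=\frac1{N^2}.
\]
Hence
\[
B(p,q)=\frac1{N^2}+\sum_{u,v}q(u)p(v)\bigl(\ind{v\ne0,\ P(v)=u}-\ind{S(u)=v}\bigr).
\]
We claim that the two indicators agree when $u,v\notin\Sol$. If $v\ne0$ and $P(v)=u$, then $S(u)=S(P(v))=v$. Conversely, if $S(u)=v$, then $P(v)=P(S(u))=u$. In this case $v\ne0$, since otherwise $u=P(0)=0$ and $S(0)=0$.

The remaining pairs have total mass at most $p(\Sol)+q(\Sol)$, and the difference of the indicators is always at least $-1$. \qed

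\subsection{Proof of Lemma~\ref{lem:potential}}

\paragraph{Convexity.}
For a direction $u$, let $\|u\|_\eta^2=\sum_j\|u_j\|_2^2/\eta_j$. The second derivative of $R$ along $u$ is $2\xi\|u\|_\eta^2$. Since $\eta_i\le\lambda\eta_j$ for $i<j$, we have
\[
\|u_{<j}\|_\infty\le\sqrt{\lambda\eta_j}\,\|u\|_\eta,\qquad |u_{j,s}|\le\sqrt{\eta_j}\,\|u\|_\eta .
\]
Write $\Gamma=\Gamma_{j,s,v}$. By Lemma~\ref{lem:smooth}(a), the second derivative of $\Gamma(z_{<j})z_{j,s}/\eta_j$ along $u$ satisfies
\[
\frac{|\Gamma''z_{j,s}+2\Gamma'u_{j,s}|}{\eta_j}\le\bigl(L\lambda+2L\sqrt\lambda\bigr)\|u\|_\eta^2\le3L\sqrt\lambda\,\|u\|_\eta^2 .
\]
There are $d$ such terms in $\Psi_v$, and $|\kappa_{j,v}|\le1$. So the second derivative of $\Psi_v$ is at most $3dL\sqrt\lambda\,\|u\|_\eta^2=\frac32\xi\|u\|_\eta^2$ in absolute value. Thus both $R+\Psi_v$ and $R-\Psi_v$ are convex.

\paragraph{Increments.}
We have $|(z'_{j,s})^2-z_{j,s}^2|\le2\eta_j$, which gives $|R(z)-R(z')|\le2d\xi$. For a single term of $\Psi_v$,
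\[
\frac{\Gamma(z'_{<j})z'_{j,s}-\Gamma(z_{<j})z_{j,s}}{\eta_j}
=\Gamma(z_{<j})\,t_{j,s}+\frac{\Gamma(z'_{<j})-\Gamma(z_{<j})}{\eta_j}\,z'_{j,s}.
\]
The earlier blocks move by at most $\lambda\eta_j$, so the last summand is at most $L\lambda\le\xi$ in absolute value. The first summand differs from $W_{j-1}(s,v;z)D_{j,s}(z)$ by at most $\xi+\|t-D(z)\|_\infty$.

Therefore $\Psi_v(z')-\Psi_v(z)$ is within $d(2\xi+\|t-D(z)\|_\infty)$ of
\[
\sum_{j,s}\kappa_{j,v}W_{j-1}(s,v;z)D_{j,s}(z)=-\frac{a(z)}2\Bigl(w_z(v)-\frac1N\Bigr),
\]
where the equality is Lemma~\ref{lem:walk}(a). \qed

\subsection{Proof of Theorem~\ref{thm:regret}}

\paragraph{Concavity and efficiency.}
For a fixed opponent, each loss has the form $2R+\sum_v\theta_v\Psi_v$ with $\sum_v|\theta_v|\le2$. It is thus a nonnegative combination of the functions $R\pm\Psi_v$, and is convex.

To evaluate a loss, first compute the opponent's activity. If it is zero, only $2R$ remains. Otherwise the opponent's state is sparse, and Lemma~\ref{lem:walk}(b) lists the at most $M+1$ potentials that appear. For each of them, construct the circuits $\Gamma_{j,s,v}$ and evaluate them with rounding. Polynomially many bits suffice, because each gate is $2$-Lipschitz.

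The functions $R$ and $\Psi_v$ are bounded by $d/\eta_1$ and are $2^{\poly}$-Lipschitz. The map $z\mapsto a(z)w_z$ is $2^{\poly}$-Lipschitz into $\ell_1$. So the losses are $2^{\poly}$-Lipschitz and bounded by $4d/\eta_1$ in absolute value.

\paragraph{The inequality.}
Apply Lemma~\ref{lem:potential} to every term of~\eqref{eq:losses}. The regularizer costs each player at most $4d\xi$, and the coefficients of each player's potentials have absolute sum at most $2$. This gives
\begin{align*}
\ell_1(x,y)-\ell_1(x',y)\ge{}&-\frac{a(x)a(y)}2\Bigl[\sum_uw_y(u)\Bigl(w_x(S(u))-\frac1N\Bigr)+\frac1N\Bigl(w_x(0)-\frac1N\Bigr)\Bigr]\\
&-8d\xi-2d\|t-D(x)\|_\infty,\\
\ell_2(x,y)-\ell_2(x,y')\ge{}&\frac{a(x)a(y)}2\sum_{v\ne0}w_x(v)\Bigl(w_y(P(v))-\frac1N\Bigr)-8d\xi-2d\|t'-D(y)\|_\infty .
\end{align*}
The main terms add up to $\frac12a(x)a(y)B(w_x,w_y)$. If $a(x)a(y)=0$, this is zero and we are done. Otherwise, Definition~\ref{def:activity} and Lemma~\ref{lem:count} give $B(w_x,w_y)\ge1/(2N^2)$. \qed

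\section{Missing Proofs of Section~\ref{sec:single}}
\label{app:B}

\subsection{Proof of Lemma~\ref{lem:extract}}

The map $\rho$ has two properties.
\begin{enumerate}
\item[(i)] If $\gamma_i\in\{0,1\}$, then $\rho_i(\gamma)=\gamma_i$. Indeed, $f_i(\gamma)\in[0,1]$, so $\gamma_i-f_i(\gamma)$ is nonnegative when $\gamma_i=1$ and nonpositive when $\gamma_i=0$.
\item[(ii)] If $|\gamma_i-f_i(\gamma)|\ge\zeta/2$, then $\rho_i(\gamma)\in\{0,1\}$, because $\gamma_i$ is shifted by at least $1$ before clipping.
\end{enumerate}
The initial vector satisfies~\eqref{eq:boundary}, and so does the final one, by (i). Both $c$ and $\delta$ are computed by polynomial-size circuits of the type in Fact~\ref{fact:planar}. They are therefore exactly computable and $2^{\poly}$-Lipschitz. In particular, $c$ is a coin map.

Suppose that $\delta(z)>\zeta/2$. By (ii), after a pair of slots has been processed, at least one of its entries lies in $\{0,1\}$. By (i), that entry never changes again. Every pair is processed, so no two entries of $c(z_j)$ lie outside $\{0,1\}$. Thus $z$ is sparse.

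If $a(z)>0$, then both factors of $a(z)$ are positive. Hence $z$ is sparse and $w_z(\Sol)<1/(4N^2)$. The function $a$ is $2^{\poly}$-Lipschitz by Lemma~\ref{lem:walk}(c). To evaluate it, return zero if the first factor vanishes. Otherwise list $w_z$ by Lemma~\ref{lem:walk}(b), and test each listed string for membership in $\Sol$. So $a$ is an activity.

Finally, let $a(z)<1$. If the first factor is less than $1$, then $\delta(z)<\zeta$. Some point to which $\rho$ was applied then yields a solution by Fact~\ref{fact:planar}. Otherwise $z$ is sparse and $w_z(\Sol)>0$, so one of the listed strings is a solution. \qed

\subsection{Proof of Theorem~\ref{thm:single}}

Take the game~\eqref{eq:losses} with $\eta=1$, and let $\phi(z)_{j,s}=z_{j,s}+\eta_jD_{j,s}(z)$. This map is efficient. It takes values in $Z$ because both $z$ and $z+D(z)$ lie in $Z$. Part (a) is Lemma~\ref{lem:extract}.

For part (b), the tracking error in Theorem~\ref{thm:regret} is zero, and $16d\xi\le1/(8N^3)$. So every profile satisfies
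\begin{equation}
\label{eq:pointwise}
\Reg_1^\phi(x,y)+\Reg_2^\phi(x,y)\ge\frac{a(x)a(y)}{4N^2}-\frac1{8N^3}.
\end{equation}
Let $\mu$ be an $\varepsilon_0$-$\{\phi\}$-equilibrium, where $\varepsilon_0=1/(16N^3)$. Taking expectations in~\eqref{eq:pointwise} gives
\[
\Pr_\mu[a(x)=a(y)=1]\le\E_\mu[a(x)a(y)]\le4N^2\Bigl(2\varepsilon_0+\frac1{8N^3}\Bigr)=\frac1N .
\]
It remains to normalize. Let $H=2^{\poly}$ bound the absolute values of the losses. Replace $\ell_i$ by $(\ell_i+H)/(2H)$, and set $\varepsilon=\varepsilon_0/(2H)$. \qed

\subsection{Proof of Proposition~\ref{prop:many}}

There are $2n$ players. Player $(1,j)$ chooses the block $x_j$, and player $(2,j)$ chooses $y_j$. The common deviation is $\phi(z_j)=z_j+\frac12(\frac12\mathbf 1-c(z_j))$, which stays in the cube by~\eqref{eq:boundary}. Define
\[
\Psi_v^j(z)=\sum_s\kappa_{j,v}W_{j-1}(s,v;z)\,z_{j,s},
\]
which is linear in $z_j$. Give player $(i,j)$ the loss $\ell_i$ of~\eqref{eq:losses}, with $R$ removed and each $\Psi_v$ replaced by $\Psi_v^j$. This loss is linear in the player's own block and is at most $2M$ in absolute value. It is efficient by the argument used for Theorem~\ref{thm:regret}.

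Applying $\phi$ to block $j$ alone decreases $\Psi_v^j$ by $\frac12\sum_s\kappa_{j,v}W_{j-1}(s,v;z)(c_s(z_j)-\frac12)$. By Lemma~\ref{lem:walk}(a), these decreases sum over $j$ to $\frac12(w_z(v)-1/N)$. At a profile with $a(x)=a(y)=1$, the $2n$ regrets thus sum to $\frac12B(w_x,w_y)\ge1/(4N^2)$.

For $\varepsilon<1/(8nN^2)$, every $\varepsilon$-$\{\phi\}$-equilibrium must therefore list a revealing profile. Normalize the losses as before and apply Lemma~\ref{lem:extract}. \qed

\section{Missing Proofs of Section~\ref{sec:quadratic}}
\label{app:C}

\subsection{Proof of Lemma~\ref{lem:penalty}}

\paragraph{Convexity.}
Let $\Pi_r$ be the expression that multiplies $10^{J-r}$ in $\Pi$. We use the identity
\[
\sqrt{t^2+\eta^2}=\max_{|\theta|\le1}\bigl(\theta t+\eta\sqrt{1-\theta^2}\bigr).
\]
It expresses $\Pi_r$ as a maximum, over $\theta$, of functions that are affine apart from the term
\[
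\theta\tau(\alpha-\beta)+\tau^2+\alpha^2+\beta^2
=\frac{(\tau+\theta\alpha)^2}2+\frac{(\tau-\theta\beta)^2}2+\Bigl(1-\frac{\theta^2}2\Bigr)(\alpha^2+\beta^2).
\]
This term is convex, and $(\tau,\alpha,\beta)=(\tau_r,\alpha_r,\beta_r)$ is an affine function of $x$. So $\Pi_r$ is convex.

\paragraph{Tracking.}
The velocity is $t_{j,s}=g_{o(j,s)}-z_{j,s}\in[-1,1]$. Let $E_r$ be the largest difference, among the first $r$ gates, between the proposed value and the true value on input $z$. Since $\sel$ is $2$-Lipschitz, we have $E_r\le e(x)+2E_{r-1}$, with $E_0=0$. Hence $E_J\le2^Je(x)$. The true value of gate $o(j,s)$ is within $\xi$ of $z_{j,s}+D_{j,s}(z)$, and the bound on $t$ follows.

\paragraph{Decrease.}
Let $e_r=|g'_r-g_r|$. Under $\phi$, each argument of gate $r$ moves by at most
\[
\Delta_r=\eta+\sum_{r'<r}e_{r'}.
\]
At $x$, the square root in $\Pi_r$ is at least $e_r$. At $\phi(x)$, the proposed value $g'_r$ equals $\sel$ of the old arguments, so the square root is at most $2\Delta_r+\eta\le3\Delta_r$. The three squares increase by at most $6\Delta_r$ in total. Therefore
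\[
\Pi_r(x)-\Pi_r(\phi(x))\ge e_r-9\Delta_r .
\]
Multiply by $10^{J-r}$ and sum over $r$. The coefficient of $e_r$ is $10^{J-r}-9\sum_{r'>r}10^{J-r'}=1$. The coefficient of $\eta$ is $-(10^J-1)$. \qed

\subsection{Proof of Theorem~\ref{thm:quadratic}}

\paragraph{The game.}
Set $\omega=2d\cdot2^J$ and $\eta=\xi/(\omega10^J)$, so that $\log(1/\eta)=\poly$. Each player chooses a point of $Z\times[0,1]^J$. Player $i$'s loss is $\ell_i$ from~\eqref{eq:losses}, evaluated at the two states, plus $\omega\Pi$ evaluated at the player's own strategy. These losses are efficient and bounded by $2^{\poly}$. They are convex and infinitely differentiable in the player's own strategy.

Let $\phi$ be the map~\eqref{eq:phi}, and write $a(x)$ for the activity of the state of $x$. By Theorem~\ref{thm:regret} and Lemma~\ref{lem:penalty},
\begin{align*}
\Reg_1^\phi(x,y)+\Reg_2^\phi(x,y)
\ge{}&\frac{a(x)a(y)}{4N^2}-2d\Bigl(2\xi+2^J\bigl(e(x)+e(y)\bigr)\Bigr)-16d\xi\\
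&+\omega\bigl(e(x)+e(y)\bigr)-2\omega10^J\eta\\
={}&\frac{a(x)a(y)}{4N^2}-20d\xi-2\xi .
\end{align*}
Since $20d\xi+2\xi\le22d\xi\le1/(8N^3)$, inequality~\eqref{eq:pointwise} holds for this game too. The rest of the proof of Theorem~\ref{thm:single} applies unchanged.

\paragraph{Hardness.}
For $k\ge2$ we have $\phi\in\Phi_k$, so every $\varepsilon$-$\Phi_k$-equilibrium is an $\varepsilon$-$\{\phi\}$-equilibrium. A listed equilibrium must contain a revealing profile, which gives \ppad-hardness.

A sampler outputs a revealing profile with probability at least $1-2^{-n}-1/3\ge5/12$. Solutions of \eol{} can be verified, so repeating the sampler solves the instance with high probability. This proves (b).

\paragraph{Membership.}
This part is standard; see also~\citep{PVZ23}. Consider any instance, and let $\Lambda$ be a Lipschitz constant of its losses. Let $b_1(y)$ minimize $\ell_1(\cdot,y)+\frac{\varepsilon}{2m}\|\cdot\|_2^2$ over the cube, and define $b_2(x)$ in the same way. Strong convexity gives
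\[
\|b_1(y)-b_1(y')\|_2^2\le\frac{2m\Lambda}\varepsilon\|y-y'\|_\infty,
\]
and likewise for $b_2$. The ellipsoid method computes both maps to any accuracy in polynomial time~\citep{GLS88}.

By the usual reduction to Sperner's lemma~\citep{Pap94,EY10}, it is a problem in \ppad{} to find a profile that the map $(x,y)\mapsto(b_1(y),b_2(x))$ moves by at most $\varepsilon/(2\Lambda)$. At such a profile, neither player can gain more than $\varepsilon$ by any change of strategy. The point mass on it is therefore an $\varepsilon$-$\Phi$-equilibrium for every $\Phi$. This completes the proof of (a). \qed

\subsection{Proof of Corollary~\ref{cor:fixedset}}

Let $\Lambda=2^{\poly}$ be a Lipschitz constant of the losses in Theorem~\ref{thm:quadratic}, for the norm used to define convex expected fixed points. Set $\varepsilon'=\varepsilon/\Lambda$, and let $\mu$ be an $\varepsilon'$-convex expected fixed point of $\phi$.

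For each fixed strategy of the opponent, a player's loss divided by $\Lambda$ is convex and $1$-Lipschitz. Hence the product $\mu\times\mu$ is an $\varepsilon$-$\{\phi\}$-equilibrium. Theorem~\ref{thm:quadratic} then gives $\Pr_\mu[a(x)=1]^2\le2^{-n}$. \qed

\end{document}
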